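# Superconsistent Estimation of Score-Driven Value-at-Risk and Expected Shortfall Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Score-driven models of Value-at-Risk (VaR) and Expected Shortfall (ES) update their forecasts through the indicator of a VaR violation. The forecasts are therefore discontinuous in the parameters, and the available root-$T$ theory does not apply. We derive the limit distribution of the estimator in the one-factor model of Patton, Ziegel and Chen (2019) and in the score-driven quantile model, under correct specification with i.i.d. innovations. All three parameters of the VaR recursion are estimated at rate $T$. The limit is a vertex of the cell that minimizes a compound Poisson field on a random arrangement of planes. Only the ratio of VaR to ES is estimated at rate $\sqrt T$, so the root-$T$ covariance matrix of the four original parameters has rank one. The proof uses geometric moment contraction to sum the effect of one misclassified violation on all later losses. It also yields a confidence interval for the ES forecast that needs no density estimate or bandwidth.

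*Keywords:* expected shortfall; geometric moment contraction; Poisson limit; score-driven model; Value-at-Risk

*JEL classification:* C13; C22; C58

## 1. Introduction

Forecasts of VaR and ES are often produced by recursions that leave the return distribution unspecified. Engle and Manganelli (2004) estimated such recursions for VaR by minimizing the check loss. Using the joint loss functions of Fissler and Ziegel (2016), Patton, Ziegel and Chen (2019) extended the approach to the pair (VaR, ES). Their leading models follow the score-driven principle of Creal, Koopman and Lucas (2013) and Harvey (2013): the forecast moves along the gradient of the most recent loss. Catania and Luati (2023) apply the same principle to quantiles. In all these score-driven models, the gradient contains the indicator that the last return violated its VaR forecast.

This indicator leaves a gap in the estimation theory. The asymptotic normality theorems of Engle and Manganelli (2004) and Patton, Ziegel and Chen (2019) assume that the forecasts are differentiable in the parameters. The theories of Blasques et al. (2022) and Livieri and Palmari (2026) also work with parameter derivatives of the filter. A score-driven VaR forecast, however, jumps whenever a change of parameter reclassifies a past violation. Catania and Luati (2023) study consistency in their model, but to our knowledge no limit theory that accounts for these jumps is available.

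Discontinuous criteria are better understood in threshold models. Chan (1993) showed that a threshold estimator converges at rate $T$ to the minimizer of a compound Poisson process. Li, Ling and Li (2013) extended this to moving-average models, where one misclassification affects all later residuals. Multivariate Poisson limits appear in Chernozhukov and Hong (2004) and Yu and Fan (2021). In these papers the threshold variable is observed, or the boundary is a smooth function of the parameter. Here the threshold is the filter itself, so one misclassification moves all later thresholds and can cause further misclassifications.

We determine the rate and the limit law for the one-factor VaR–ES model and for the score-driven quantile model. The usual root-$T$ conclusion turns out to fail along with its assumptions. The intercept, persistence and gain of the VaR recursion are all estimated at rate $T$.

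Our method shares two ingredients with that of Li, Chen, Xu and Jiang (2026). In their real-time GARCH model, the true state obeys a simple recursion in the innovations, although the filter computed from the data is nonlinear. They derive geometric moment contraction (Wu, 2005; Shao and Wu, 2007) from the former and transfer it to the latter. They then measure a perturbation at one date by summing its effect on all later scores. We also use moment contraction and sum later effects, but for a perturbation that is rare rather than small, which raises two difficulties.

First, the filter is not Lipschitz, so the usual contraction arguments are unavailable. We prove contraction in a fractional moment by a drift argument. The total loss caused by one misclassification is then well defined, and it becomes the jump size of the limit process.

Second, nearby parameters can produce very different filter paths, so a net of parameters does not approximate the criterion. We let the filter at each net point branch whenever an observation is very close to its threshold. An exponential martingale summed over the branches then gives a nearly optimal rate on the whole parameter space.

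Section 2 presents the models and the contraction results. Section 3 gives the limit theory, Section 4 treats forecasts, and Section 5 concludes. Proofs are collected in the Appendix.

## 2. The Score-Driven VaR and ES Models

For returns $Y_1,\dots,Y_T$ and a tail probability $\alpha\in(0,1)$, the one-factor model of Patton, Ziegel and Chen (2019) is

$$
\mathrm{VaR}_t=ae^{k_t},\qquad \mathrm{ES}_t=be^{k_t},\qquad 
k_{t+1}=\beta k_t+\lambda\left(\frac{Y_t\mathbf 1\{Y_t\le \mathrm{VaR}_t\}}{\alpha\,\mathrm{ES}_t}-1\right),
\tag{1}
$$

where $b<a<0$ and $\lambda>0$. Put $X_t=\log(-Y_t)$, with $X_t=-\infty$ if $Y_t\ge0$, and

$$
q_t=\log(-\mathrm{VaR}_t),\qquad r=a/b,\qquad \omega=(1-\beta)\log|a|-\lambda,\qquad \gamma=\lambda r/\alpha .
$$

With $\theta=(\omega,\beta,\gamma)^\top$, model (1) becomes the case $\nu=1$ of

$$
q_{t+1}(\theta)=\omega+\beta q_t(\theta)+\gamma s\{X_t-q_t(\theta)\},\qquad s(x)=e^{\nu x}\mathbf 1\{x\ge0\}.
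\tag{2}
$$

We start (2) at an arbitrary constant $q_1$. Up to an additive constant, the FZ0 loss used to estimate (1) is

$$
L_T(\theta,r)=\sum_{t=1}^T\left[q_t(\theta)+\frac r\alpha K\{X_t-q_t(\theta)\}+r-\log r\right],\qquad K(x)=\int_{-\infty}^x s(y)\,dy .
\tag{3}
$$

The case $\nu=0$, $r=1$, $X_t=-Y_t$ is the score-driven quantile model, and minimizing (3) is then the same as minimizing the check loss. We treat $\nu\in\{0,1\}$ together.

The data are generated by the stationary solution of

$$
X_t=q_t^0+\eta_t,\qquad q_{t+1}^0=\omega_0+\beta_0q_t^0+\gamma_0s(\eta_t).
\tag{4}
$$

Thus the true state is a linear autoregression. For $\nu=1$, (4) says that $Y_t/\mathrm{VaR}_t$ is i.i.d. In both cases the true value of $r$ is $r_0=\alpha/\mathbb E s(\eta_t)$.

**Assumption 1.** The $\eta_t$ are i.i.d. with values in $[-\infty,\infty)$, and:

(i) $P(\eta_t\ge0)=\alpha$, and $P(\eta_t<-M)>0$ for every $M$.

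(ii) On $\mathbb R$, the law of $\eta_t$ has a bounded density $f$ with $f(0)>0$ and $|f(x)-f(0)|\le C|x|$.

(iii) $\mathbb E e^{cs(\eta_t)}<\infty$ for some $c>0$.

**Assumption 2.** $0<\beta_0<1$, $\gamma_0>0$, and $\mathbb E|A_t|^8<1$, where $A_t=\beta_0-\nu\gamma_0s(\eta_t)$.

For the quantile model, Assumption 1(iii) and the moment condition in Assumption 2 hold automatically. For model (1), Assumption 1(iii) requires an exponential left tail of the standardized returns. It allows normal, Laplace and normal inverse Gaussian innovations.

### 2.1 Invertibility

Suppose the filter differs from the true state by $d$. The two disagree about a violation exactly when

$$
\chi(d,\eta)=\bigl|\mathbf 1\{\eta\ge d\}-\mathbf 1\{\eta\ge0\}\bigr|
$$

equals one. We call this event a *flip*. At $\theta_0$, the filtering error follows the Markov chain

$$
d_{j+1}=F(d_j,\eta_j),\qquad F(d,\eta)=\beta_0d+\gamma_0\{s(\eta-d)-s(\eta)\}.
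\tag{5}
$$

A path of (5) is called an *excursion*. Write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$.

**Proposition 1.** *Under Assumptions 1 and 2, there are $p,\rho\in(0,1)$ and $C<\infty$ such that $V(d)=|d|^p+e^{2pd^-}-1$ satisfies*

$$
\mathbb E V(d_j)\le C\rho^jV(d_1)
$$

*for every $j\ge1$ and every starting value $d_1$.*

The filter at $\theta_0$ therefore forgets its starting value geometrically fast, and an excursion contains only finitely many flips. In the quantile model this holds for every $\beta_0\in(0,1)$ and $\gamma_0>0$.

### 2.2 The Cumulative Loss of a Flip

A filtering error $d$ changes the one-period loss by

$$
\Gamma(d,r,\eta)=d+\frac r\alpha\{K(\eta-d)-K(\eta)\}.
$$

The total loss of the excursion started at $d_1=d$ is

$$
J(d)=\sum_{j\ge1}\Gamma(d_j,r_0,\eta_j).
$$

A flip caused by a tiny error starts an excursion at approximately $-\gamma_0$ if the filter misses a true violation, and at approximately $\gamma_0$ if it records a false one.

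**Proposition 2.** *Under Assumptions 1 and 2, $J(d)$ converges absolutely almost surely for every $d$. For $d=\pm\gamma_0$, it has no atoms, $\mathbb E J(d)^-<\infty$, and $\mathbb E J(d)\in(0,\infty]$.*

The variable $J$ is analogous to the cumulative sensitivity of Li, Chen, Xu and Jiang (2026). It includes the cost of all later flips that the first one causes.

## 3. Estimation

Let $(\hat\theta,\hat r)\in\Theta\times\mathcal R$ be any estimator satisfying

$$
L_T(\hat\theta,\hat r)\le\inf_{\Theta\times\mathcal R}L_T+o_p(T^{-1/2}).
\tag{6}
$$

The tolerance is needed because a discontinuous criterion may not attain its infimum.

### 3.1 Consistency

The filter is bounded below by $\underline q(\theta)=\min\{q_1,\omega/(1-\beta)\}$.

**Assumption 3.** $\Theta$ is a compact subset of $\mathbb R\times(0,1)\times(0,\infty)$ with $\theta_0$ in its interior. If $\nu=0$, then $\mathcal R=\{1\}$. If $\nu=1$, then $\mathcal R\subset(0,1)$ is a compact interval with $r_0$ in its interior, and

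$$
\mathbb E\log\max\{\beta,\gamma e^{X_t-\underline q(\theta)}\}<0\qquad\text{for every }\theta\in\Theta .
$$

The last condition is of the type used by Straumann and Mikosch (2006) and Wintenberger (2013). It concerns only the smooth branches of (2). For fixed $\omega_0$, $\beta_0$ and innovation law, both it and Assumption 2 hold when $\gamma_0$ is small enough and $\Theta$ is a small enough neighborhood of $\theta_0$.

**Theorem 1.** *Under Assumptions 1–3, for every $\varepsilon>0$,*

$$
\hat\theta-\theta_0=O_p(T^{-1+\varepsilon}),\qquad \hat r-r_0=O_p(T^{-1/2+\varepsilon}).
$$

### 3.2 Limit Distribution of the VaR Parameters

Between flips, the filtering error is approximately $(\theta-\theta_0)^\top g_t$, where $g_t$ is the stationary solution of

$$
g_{t+1}=A_tg_t+Z_t,\qquad Z_t=(1,q_t^0,s(\eta_t))^\top .
$$

Let $\Pi=\{(x_i,y_i,J_i)\}$ be the following marked Poisson process. The $x_i$ have rate $f(0)$ on $\mathbb R$. Given these points, all marks are independent. Each $y_i$ has the law of $g_t$. Each $J_i$ has the law of $J(-\gamma_0)$ if $x_i>0$, and of $J(\gamma_0)$ if $x_i<0$. Define

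$$
W(u)=\sum_iJ_i\,\chi(u^\top y_i,x_i),\qquad u\in\mathbb R^3 .
$$

The planes $u^\top y_i=x_i$ divide $\mathbb R^3$ into open convex cells, and $W$ is constant on each cell.

**Proposition 3.** *Under Assumptions 1 and 2, almost surely exactly one cell $\mathcal C^*$ minimizes $W$. Its closure is a bounded polytope.*

Let $N\sim\mathcal N(0,\Sigma)$ be independent of $\Pi$, where

$$
\Sigma=\operatorname{Var}\{r_0s(\eta_t)/\alpha\}\operatorname{Var}(g_t)+r_0^2\,\frac{1-\alpha}{\alpha}\,\mathbb E g_t\,\mathbb E g_t^\top .
$$

**Theorem 2.** *Under Assumptions 1–3, $\Sigma$ is positive definite and*

$$
T(\hat\theta-\theta_0)\to_d u^*=\arg\min_{u\in\overline{\mathcal C^*}}N^\top u .
$$

*Almost surely $u^*$ is a vertex of $\overline{\mathcal C^*}$ and $u^*\ne0$.*

The rate has a simple explanation. A parameter error of size $\delta$ causes a flip with probability of order $\delta$ per period, and each flip has a cost of order one. The expected loss thus grows linearly in $\delta$, while the smooth part grows only quadratically. The flips select the cell $\mathcal C^*$. The usual Gaussian score is of smaller order and only selects a vertex of that cell.

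### 3.3 The Ratio of VaR to ES

**Theorem 3.** *Let $\nu=1$ and let Assumptions 1–3 hold. Then*

$$
\sqrt T\,(\hat r-r_0)/r_0\to_d\zeta\sim\mathcal N(0,\sigma^2),\qquad \sigma^2=r_0^2\operatorname{Var}\{K(\eta_t)\}/\alpha^2 .
$$

*A consistent estimator $\hat\sigma^2$ is $\hat r^2/\alpha^2$ times the sample variance of $K\{X_t-q_t(\hat\theta)\}$. For the parameters of (1),*

$$
\sqrt T\begin{pmatrix}\hat a-a_0\\ \hat b-b_0\\ \hat\beta-\beta_0\\ \hat\lambda-\lambda_0\end{pmatrix}
\to_d-\zeta\begin{pmatrix}a_0\lambda_0/(1-\beta_0)\\ b_0\{1+\lambda_0/(1-\beta_0)\}\\ 0\\ \lambda_0\end{pmatrix}.
$$

The limit covariance matrix has rank one, and $\hat r$ behaves as if the VaR path were known. Any interval centered at $\hat\beta$ with length of exact order $T^{-1/2}$ has coverage tending to one. It is too long by a factor of order $\sqrt T$.

## 4. VaR and ES Forecasting

The fitted forecasts in model (1) are $\widehat{\mathrm{VaR}}_{T+1}=-e^{q_{T+1}(\hat\theta)}$ and $\widehat{\mathrm{ES}}_{T+1}=\widehat{\mathrm{VaR}}_{T+1}/\hat r$.

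**Corollary 1.** *Under Assumptions 1–3, $q_{T+1}(\hat\theta)-q_{T+1}^0=O_p(T^{-1})$. If $\nu=1$, then also*

$$
\frac{\sqrt T}{\hat\sigma}\log\frac{\widehat{\mathrm{ES}}_{T+1}}{\mathrm{ES}_{T+1}}\to_d\mathcal N(0,1).
$$

For a normal critical value $z$, the endpoints $\widehat{\mathrm{ES}}_{T+1}\exp(\pm z\hat\sigma/\sqrt T)$ therefore give an asymptotically exact confidence interval. It requires no estimate of $f(0)$.

## 5. Conclusion

In correctly specified score-driven VaR and ES models, the violation indicator determines the behavior of the estimator. The VaR parameters converge at rate $T$ to a functional of a Poisson process, and all root-$T$ uncertainty comes from the ratio of VaR to ES.

Several cases remain open. For model (1), our proof does not cover polynomial left tails, although the quantile model needs no tail condition. We do not treat the two-factor and hybrid models of Patton, Ziegel and Chen (2019), non-i.i.d. innovations, or misspecification. Feasible confidence sets for $\theta_0$ would require a consistent estimate of the law of $u^*$, which we have not established.

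## References

Blasques, F., van Brummelen, J., Koopman, S. J. and Lucas, A. (2022). Maximum likelihood estimation for score-driven models. *Journal of Econometrics* 227, 325–346.

Catania, L. and Luati, A. (2023). Semiparametric modeling of multiple quantiles. *Journal of Econometrics* 237, 105365.

Chan, K. S. (1993). Consistency and limiting distribution of the least squares estimator of a threshold autoregressive model. *Annals of Statistics* 21, 520–533.

Chernozhukov, V. and Hong, H. (2004). Likelihood estimation and inference in a class of nonregular econometric models. *Econometrica* 72, 1445–1480.

Creal, D., Koopman, S. J. and Lucas, A. (2013). Generalized autoregressive score models with applications. *Journal of Applied Econometrics* 28, 777–795.

Engle, R. F. and Manganelli, S. (2004). CAViaR: conditional autoregressive value at risk by regression quantiles. *Journal of Business & Economic Statistics* 22, 367–381.

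Fissler, T. and Ziegel, J. F. (2016). Higher order elicitability and Osband's principle. *Annals of Statistics* 44, 1680–1707.

Harvey, A. C. (2013). *Dynamic Models for Volatility and Heavy Tails*. Cambridge University Press.

Li, D., Ling, S. and Li, W. K. (2013). Asymptotic theory on the least squares estimation of threshold moving-average models. *Econometric Theory* 29, 482–516.

Li, M., Chen, Y., Xu, Y. and Jiang, F. (2026). A semiparametric real-time GARCH model with nonstationary variance. arXiv:2610.36739.

Livieri, G. and Palmari, G. (2026). Proper-score observation-driven filters: tracking efficiency, estimation, and continuous-time limits. arXiv:2608.02828.

Meyn, S. and Tweedie, R. L. (2009). *Markov Chains and Stochastic Stability*, 2nd ed. Cambridge University Press.

Patton, A. J., Ziegel, J. F. and Chen, R. (2019). Dynamic semiparametric models for expected shortfall (and Value-at-Risk). *Journal of Econometrics* 211, 388–413.

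Rockafellar, R. T. and Uryasev, S. (2002). Conditional value-at-risk for general loss distributions. *Journal of Banking & Finance* 26, 1443–1471.

Shao, X. and Wu, W. B. (2007). Asymptotic spectral theory for nonlinear time series. *Annals of Statistics* 35, 1773–1801.

Straumann, D. and Mikosch, T. (2006). Quasi-maximum-likelihood estimation in conditionally heteroscedastic time series: a stochastic recurrence equations approach. *Annals of Statistics* 34, 2449–2495.

van de Geer, S. (1995). Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. *Annals of Statistics* 23, 1779–1801.

Wintenberger, O. (2013). Continuous invertibility and stable QML estimation of the EGARCH(1,1) model. *Scandinavian Journal of Statistics* 40, 846–867.

Wu, W. B. (2005). Nonlinear system theory: another look at dependence. *Proceedings of the National Academy of Sciences* 102, 14150–14154.

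Wu, W. B. (2007). Strong invariance principles for dependent random variables. *Annals of Probability* 35, 2294–2320.

Yu, P. and Fan, X. (2021). Threshold regression with a threshold boundary. *Journal of Business & Economic Statistics* 39, 953–971.

## Appendix A. Proofs

Positive constants $C$ and $c$, and constants $\rho\in(0,1)$, may vary between occurrences. They are free of $T$, $\theta$ and $r$. We abbreviate "with probability approaching one" to w.p.a.1.

Write $\Delta=\theta-\theta_0$ and $D_t=q_t(\theta)-q_t^0$. Subtracting (4) from (2) gives

$$
D_{t+1}=\beta D_t+\gamma\{s(\eta_t-D_t)-s(\eta_t)\}+\Delta^\top Z_t .
\tag{A.1}
$$

We repeatedly use the bounds

$$
s(\eta-d)\le e^{\nu d^-}\{1+s(\eta)\},\qquad |K(\eta-d)-K(\eta)|\le|d|e^{\nu d^-}\{1+s(\eta)\}.
\tag{A.2}
$$

When there is no flip, the first two terms of (A.1) equal $\Phi_\theta(D_t,\eta_t)$, where

$$
\Phi_\theta(d,\eta)=\beta d+\gamma s(\eta)(e^{-\nu d}-1).
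$$

Fix $\delta>0$ so that $\bar A_t=|A_t|+\delta\{1+s(\eta_t)\}$ satisfies $\mathbb E\bar A_t^8<1$. Then fix $\varepsilon_0\in(0,1)$ so that $\Phi_\theta(\cdot,\eta_t)$ is $\bar A_t$-Lipschitz on $[-\varepsilon_0,\varepsilon_0]$ whenever $|\Delta|\le\varepsilon_0$.

The one-period loss in excess of that at $(q_t^0,r_0)$ is

$$
\ell(d,r,\eta)=d+\frac r\alpha K(\eta-d)-\frac{r_0}\alpha K(\eta)+r-r_0-\log\frac r{r_0}.
$$

Its mean $G(d,r)$ satisfies, for every $M$,

$$
G(d,r)\ge c_M\{d^2+(r-r_0)^2\}\quad(|d|\le M,\ r\in\mathcal R),\qquad \lim_{|d|\to\infty}\inf_{r\in\mathcal R}G(d,r)=\infty .
\tag{A.3}
$$

For $\nu=0$, this follows from $\partial_dG=1-P(\eta>d)/\alpha$ and $f(0)>0$. For $\nu=1$, introduce the function of Rockafellar and Uryasev (2002), $\varrho(d)=e^d+\mathbb E(e^\eta-e^d)^+/\alpha$. Put $r(d)=e^d/\varrho(d)$ and $\psi(x)=x-1-\log x$. Direct substitution gives

$$
G(d,r)=\log\frac{\varrho(d)}{\varrho(0)}+\psi\left(\frac r{r(d)}\right),\qquad \varrho'(d)=e^d\left\{1-\frac{P(\eta>d)}\alpha\right\}.
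$$

The function $r(d)$ is locally Lipschitz, equals $r_0$ at zero, and tends to zero as $d\to-\infty$. This gives (A.3).

**Proof of Proposition 1.** We use a drift argument of the kind developed in Meyn and Tweedie (2009). Choose $p\in(0,1)$ so small that $\mathbb E e^{2p\gamma_0s(\eta)}<\infty$, and write $PV(d)=\mathbb E V\{F(d,\eta)\}$. There are three ranges of $d$.

- For small $|d|$, a flip has probability at most $C|d|$ and leaves $|F|\le C$. Without a flip, $|F|\le\bar A|d|$. Hence $PV(d)\le|d|^p\,\mathbb E\bar A^p+C|d|$, where $\mathbb E\bar A^p<1$.
- For $d>0$, we have $-\gamma_0s(\eta)\le F\le\beta_0d$. Hence $PV(d)\le(\beta_0d)^p+C$.
- For $d<0$, we have $\beta_0d\le F\le\gamma_0s(\eta-d)$. By (A.2), $PV(d)\le V(\beta_0d)+Ce^{p|d|}$.

Consequently, for some $\rho_1<1$ and some set $S=\{c_1<|d|<c_2\}$ with $c_1>0$,

$$
PV\le\rho_1V+C\mathbf 1_S .
\tag{A.4}
$$

Let $\tau_S\ge0$ be the number of steps needed to reach $S$. Optional stopping gives

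$$
\mathbb E_d[\rho_1^{-\tau_S};\tau_S<\infty]\le V(d)/\inf_SV .
$$

Choose $k$ so that $V\le\frac12\inf_SV$ on $\{|d|\le\beta_0^kc_2\}$. Let $\tau$ be the first number of steps, at least $k$, after which the chain is in $S$.

Start at $d\in S$. With probability $p_0>0$, the next $k$ innovations lie below $-c_2$, and the chain moves to $\beta_0^kd$. From there it avoids $S$ forever with probability at least $1/2$. Thus, uniformly on $S$,

$$
P_d(\tau<\infty)\le1-p_0/2,\qquad \mathbb E_d[\rho_1^{-\tau};\tau<\infty]\le C.
$$

Hölder's inequality gives $z\in(1,1/\rho_1)$ with $\sup_{d\in S}\mathbb E_d[z^\tau;\tau<\infty]<1$. Apply the strong Markov property at $\tau_S$ and at the successive repetitions of $\tau$. Every visit to $S$ occurs fewer than $k$ steps after one of these times, so

$$
\sum_jz^jP_d(d_j\in S)\le CV(d).
$$

Iterating (A.4) completes the proof. ∎

**Proof of Proposition 2.** By Proposition 1 and the Borel–Cantelli lemma, $d_j\to0$ geometrically almost surely. Absolute convergence follows from (A.2).

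Let $d_1=\pm\gamma_0$. If $\nu=0$, then $F(d,\eta)$ equals $\beta_0d$ or $\beta_0d-\gamma_0\operatorname{sgn}d$, so $0<|d_j|\le\gamma_0$ for all $j$. If $\nu=1$, then $\Gamma\ge-d^-$ for $d<0$ and $\Gamma\ge-Cs(\eta)\min(d,1)$ for $d>0$. In both cases,

$$
\Gamma(d_j,r_0,\eta_j)^-\le C\{1+s(\eta_j)\}V(d_j),
$$

and the right side has summable expectations. Hence $\mathbb E J^-<\infty$, and $\mathbb E J=\sum_j\mathbb E G(d_j,r_0)>0$ by (A.3).

It remains to exclude atoms. We have $d_j\ne0$ almost surely for all $j$. This was just shown for $\nu=0$. For $\nu=1$ and $d\neq0$, the equation $F(d,\eta)=0$ has at most two solutions $\eta$, both real.

Now let the starting value $d$ tend to zero. The event

$$
|d|\,\bar A_1\cdots\bar A_{j-1}<\min(|\eta_j|,\varepsilon_0)\quad\text{for all }j
$$

has probability at least $1-C|d|$, and on it no flip occurs. Dominated convergence therefore gives

$$
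\frac{J(d)}d\to_p\sum_{j\ge1}A_1\cdots A_{j-1}\{1-r_0s(\eta_j)/\alpha\}.
$$

The limit is a square-integrable sum of martingale differences with positive variance. It follows that, for some $c>0$, all atoms of $J(d)$ have mass at most $1-c$ when $|d|$ is small and nonzero.

Return to $d_1=\pm\gamma_0$ and fix $x$. By the Markov property, $P(J=x\mid\eta_1,\dots,\eta_{j-1})\le1-c$ for all large $j$, almost surely. These conditional probabilities converge to $\mathbf 1\{J=x\}$ by Lévy's zero–one law. Hence $P(J=x)=0$. ∎

**Proof of Proposition 3.** Minkowski's inequality gives $\mathbb E|g_t|^8<\infty$, so only finitely many planes meet each ball. If $v^\top g_t=0$ almost surely, then $v^\top Z_t=0$ almost surely. This forces $v=0$, because $q_t^0$ and $s(\eta_t)$ are independent and nondegenerate. Thus

$$
\inf_{|v|=1}\mathbb E|v^\top g_t|>0.
\tag{A.5}
$$

Call a binary sequence $(I_i)$ *$\delta$-compatible* with $u$ if $I_i=\chi(u^\top y_i,x_i)$ whenever $|x_i-u^\top y_i|>\delta$. Let $\underline W(u)$ be the minimum of $\sum_iI_iJ_i$ over all sequences that are $1$-compatible with $u$. We show that

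$$
\underline W(u)\to\infty\quad\text{almost surely as }|u|\to\infty .
\tag{A.6}
$$

Choose $M$ with $\mathbb E\min\{J(\pm\gamma_0),M\}>0$, and put $J_i'=\min(J_i,M)$. Fix a unit vector $v$ and $\delta>0$. If $l=|u|\ge1/\delta$ and $|u/l-v|\le\delta$, then

$$
\underline W(u)\ge\sum_iJ_i'\,\chi(lv^\top y_i,x_i)-\sum_i|J_i'|\,\mathbf 1\{|x_i-lv^\top y_i|\le l\delta(1+|y_i|)\}.
$$

As functions of $l$, the first sum is a compound Poisson process and the second is a difference of two such processes. By the strong law, the right side divided by $l$ has a limit of at least $c\,\mathbb E|v^\top g_t|-C\delta$. For small $\delta$, this is positive uniformly in $v$ by (A.5). A finite cover of the sphere gives (A.6).

Since $W\ge\underline W$, the minimum over cells is attained, and only on bounded cells. Given all $(x_i,y_i)$, the values of $W$ on two cells differ by a nonempty signed sum of independent marks without atoms. There are countably many cells, so ties have probability zero. ∎

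### A.1 Auxiliary Lemmas

Lemma 1 is a uniform exponential bound over $\Theta$. Lemma 2 expands the criterion near $\theta_0$, and Lemma 3 couples that expansion with $\Pi$. Assumptions 1–3 are in force throughout.

The first lemma adapts the exponential martingale method (see van de Geer, 1995) to a discontinuous filter.

**Lemma 1.** *Fix $\varepsilon>0$, and put $R=T^\varepsilon$ and $h=e^{-R}$. Let $\xi(d,r,\eta)\in[0,C]$, possibly depending on $T$. Let $\xi^*(d,r,\eta)$ be the supremum of $\xi(d',r',\eta)$ over $|d'-d|\le h$ and $|r'-r|\le h$. If $\sup_{d,r}\mathbb E\xi^*(d,r,\eta_t)\le1+C/T$, then w.p.a.1*

$$
\sup_{\Theta\times\mathcal R}\ \prod_{t=1}^T\xi(D_t,r,\eta_t)\le e^{17R}.
$$

*Proof.* By dominated convergence and compactness, $\Theta$ is a finite union of compact pieces on each of which

$$
\Lambda_t=\max\{\bar\beta,\nu\bar\gamma e^{X_t-\underline q}\}\quad\text{satisfies}\quad\mathbb E\log\Lambda_t<0 .
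$$

Here $\bar\beta$ and $\bar\gamma$ are maxima over the piece, and $\underline q$ is the minimum of $\underline q(\theta)$. It suffices to treat one piece.

The variable $\log\Lambda_t$ has all moments and is Lipschitz in $q_t^0$. It is therefore geometrically moment contracting in every $L^k$. That is, replacing all innovations more than $j$ periods old by independent copies changes it by $O(\rho^j)$ in $L^k$. For such a sequence and $k\ge2$, centered sums of $n$ terms have $L^k$ norm $O(\sqrt n)$ (Wu, 2007, Theorem 1). Hence

$$
P\Big(\sum_{t=1}^n\log\Lambda_t>R\Big)\le Cn^{k/2}(R+cn)^{-k}\le CR^{-k/2}.
$$

Take $k$ large and use a union bound. W.p.a.1, every product of consecutive $\Lambda_t$ with $t\le T$ is at most $e^R$. If $\nu=1$, then w.p.a.1 also $\max_t(X_t-\underline q)\le R$.

For a binary sequence $I=(I_t)$, let $q_t(\theta,I)$ solve (2) with its indicators replaced by $I_t$. Each step maps $[\underline q,\infty)$ into itself and is $\Lambda_t$-Lipschitz there. On the event above, $|q_t(\theta,I)|\le Ce^R$, and therefore

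$$
|q_t(\theta,I)-q_t(\theta',I)|\le CTe^{2R}|\theta-\theta'|\le e^{3R}|\theta-\theta'|\qquad\text{for all }I\text{ and }t\le T.
$$

Take an $e^{-4R}$-net of the product of the piece with $\mathcal R$, having at most $Ce^{16R}$ points. For a net point $(\theta',r')$, call $I$ *admissible* if

$$
I_t=\mathbf 1\{X_t\ge q_t(\theta',I)\}\quad\text{whenever}\quad|X_t-q_t(\theta',I)|>h.
$$

The actual indicator sequence of any $\theta$ is admissible for its nearest net point. Along that sequence, the two filters differ by at most $h$. The product in the lemma is thus bounded by $M_T$, where

$$
M_n=\sum_{(I_1,\dots,I_n)\text{ admissible}}\ \prod_{t=1}^n\xi^*\{q_t(\theta',I)-q_t^0,r',\eta_t\}.
$$

An admissible sequence has two extensions if the next observation is within $h$ of its threshold, and one otherwise. Because $f$ is bounded,

$$
\mathbb E(M_n\mid\eta_t,\ t<n)\le M_{n-1}\sup_d\mathbb E\big[\xi^*(d,r',\eta)(1+\mathbf 1\{|\eta-d|\le h\})\big]\le(1+C/T)M_{n-1}.
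$$

Hence $\mathbb E M_T\le C$. Markov's inequality and a union bound over the net finish the proof. ∎

We now prepare the local expansion. Fix a small $\varepsilon_1>0$, and put

$$
n_0=\lceil\varepsilon_1\log T\rceil,\qquad m=\lceil(\log T)^2\rceil,\qquad n=\lfloor T^{1/4}\rfloor .
$$

Constants in exponents below do not depend on $\varepsilon_1$. Call an excursion *regular* if:

(a) $|d_j|\le\varepsilon_0/2$ and $\chi(d_j,\eta_j)=0$ for $n_0\le j\le m$;

(b) $\sum_{j\le n_0}\{1+s(\eta_j)\}\le C_0n_0$;

(c) $|\eta_j-d_j|>T^{-2/3}$ for $j\le m$.

Take $C_0$ large and apply Proposition 1, Chernoff's bound and the boundedness of $f$. For some $\kappa=\kappa(\varepsilon_1)>0$, an excursion is regular with probability $1-O(T^{-\kappa})$, uniformly over bounded starting values. Fix $0<\varepsilon\le\min(\varepsilon_1,\kappa/3)$ and set $R=T^\varepsilon$.

Put $\tilde g_t=\mathbb E(g_t\mid\eta_{t-m},\dots,\eta_{t-1})$. The series representation of $g_t$ gives $\|g_t-\tilde g_t\|_8\le C\rho^m$. Call $t\le T$ a *candidate* if

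$$
|\tilde g_t|\le T^{1/8+\varepsilon}\quad\text{and}\quad|T\eta_t|\le R|\tilde g_t|+1 .
$$

With each candidate, associate the excursion driven by $\eta_{t+1},\eta_{t+2},\dots$. It starts at $-\gamma_0$ if $\eta_t\ge0$ and at $\gamma_0$ otherwise. Define

$$
\tilde J_t(r)=\sum_{j=1}^m\Gamma(d_j,r,\eta_{t+j}).
$$

**Lemma 2.** *If $\varepsilon_1$ is small enough, the following statements hold w.p.a.1, uniformly over $r\in\mathcal R$ and $\theta=\theta_0+u/T$ with $|u|\le R$. First,*

$$
L_T(\theta,r)-L_T(\theta_0,r)=\sum_{\text{candidates }t}I_t(u)\tilde J_t(r)+\frac{u^\top}T\sum_{t=1}^Tg_t\left\{1-\frac{rs(\eta_t)}\alpha\right\}+O(T^{-0.55}),
\tag{A.7}
$$

*where $I_t(u)\in\{0,1\}$ equals $\chi(u^\top\tilde g_t,T\eta_t)$ unless $|T\eta_t-u^\top\tilde g_t|\le T^{-1/2}$. Second, there are at most $T^{2\varepsilon}$ candidates, and $\tilde J_t(r)$ is affine in $r$ with slope $O(T^{C\varepsilon_1})$. Third, $|D_{T+1}-u^\top g_{T+1}/T|\le T^{-8/5}$. Finally, if $\nu=1$,*

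$$
\sum_{t=1}^T|K(\eta_t-D_t)^k-K(\eta_t)^k|\le T^{1/4},\qquad k=1,2.
\tag{A.8}
$$

*Proof.* **Step 1: A high-probability event.** Define

$$
H_t=\sum_{j\ge1}\bar A_{t-1}\cdots\bar A_{t-j+1}\{1+s(\eta_{t-j})\}(1+|g_{t-j}|)^2 .
$$

Independence and Minkowski's inequality give $H_t\in L^4$. By union bounds, w.p.a.1 the following hold at all times up to $T+1$, with $\rho\in(\|\bar A_t\|_8,1)$:

$$
\begin{gathered}
|g_t|+|\tilde g_t|\le T^{1/8+\varepsilon},\qquad |g_t-\tilde g_t|\le T^{-2},\qquad H_t\le T^{1/4+\varepsilon},\\
|Z_t|\le T^\varepsilon,\qquad |\eta_t|>T^{-3/2},\qquad \bar A_i\cdots\bar A_j\le T^{1/8+\varepsilon}\rho^{j-i}\quad(i\le j).
\end{gathered}
$$

Each $t$ is a candidate with probability at most $CR/T$. A candidate satisfies $|\eta_t|\le2T^{-7/8+2\varepsilon}$. The expected number of pairs of candidates within distance $n$ is therefore

$$
O(nT^{-3/4+4\varepsilon})=o(1).
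\tag{A.9}
$$

Divide the sample into blocks of length $n$. Call $t$ an *edge time* if it is within $m$ of the end points of a block or lies in the last incomplete block. The expected number of candidates at edge times is $O(Rm/n+Rn/T)=o(1)$.

Candidacy of $t$ depends only on innovations up to $t$. The expected number of candidates with an irregular excursion is thus $O(RT^{-\kappa})=o(1)$. The initial excursion, started at $D_1=q_1-q_1^0$, is regular w.p.a.1, and $|D_1|\le n_0$ w.p.a.1.

From now on, assume that all these bounds hold. Assume also that there are at most $T^{2\varepsilon}$ candidates, that they are more than $n$ apart and not at edge times, and that all associated excursions are regular.

**Step 2: Periods without flips.** Put $e_t=D_t-\Delta^\top g_t$. For $|d|\le\varepsilon_0$,

$$
|\Phi_\theta(d,\eta_t)-A_td|\le C\{1+s(\eta_t)\}(|\Delta||d|+d^2).
$$

Suppose that no flip occurs and $|D|\le\varepsilon_0$ at times $i,\dots,t-1$. Comparing $\Phi_\theta(D,\eta)$ with $\Phi_\theta(\Delta^\top g,\eta)$ in (A.1) and iterating gives

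$$
|e_t|\le|e_i|\,\bar A_i\cdots\bar A_{t-1}+C|\Delta|^2H_t .
\tag{A.10}
$$

The last term is $O(T^{-7/4+3\varepsilon})$. Say that time $t$ is *linear* if $|e_t|\le T^{-8/5}$. At a linear time, $|D_t|\le2T^{-7/8+2\varepsilon}$, and a flip can occur only if $t$ is a candidate. At a linear candidate time, the flip indicator $I_t(u)=\chi(D_t,\eta_t)$ has the form stated in the lemma.

**Step 3: Periods after a flip.** Suppose a flip occurs at a linear time $t$. By (A.1), $|D_{t+1}-d_1|\le T^{-7/8+C\varepsilon_1}$.

Equation (5) implies $d_{j+1}^-\le\beta_0d_j^-+\gamma_0s(\eta_{t+j})$. Condition (b) then gives $\sum_{j\le n_0}d_j^-\le Cn_0$. By (A.2), both $|d_j|$ and $s(\eta_{t+j}-d_j)$ are at most $T^{C\varepsilon_1}$ for $j\le n_0$.

As long as $|D_{t+j}-d_j|\le T^{-0.7}$, condition (c) makes the two paths use the same indicator. Therefore

$$
|D_{t+j+1}-d_{j+1}|\le\pi_j|D_{t+j}-d_j|+T^{-1+C\varepsilon_1}.
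$$

Here $\pi_j=C\{1+s(\eta_{t+j})\}e^{d_j^-}$ for $j<n_0$. By (a), we may take $\pi_j=\bar A_{t+j}$ for $j\ge n_0$. Every product of consecutive $\pi_j$ is at most $T^{1/8+C\varepsilon_1}$. Induction gives

$$
|D_{t+j}-d_j|\le(m+1)T^{-3/4+C\varepsilon_1}\le T^{-0.7},\qquad j\le m .
$$

In particular, the filter has no flip at times $t+n_0,\dots,t+m$. Apply (A.10) with $i=t+n_0$. Since $\rho^{m-n_0}$ is smaller than every negative power of $T$, all times from $t+m+1$ up to and including the next flip are linear.

The same argument applies to the initial excursion. By induction over the flips, every time is either linear or among the first $m$ steps of one of these excursions. Time $T+1$ is linear.

**Step 4: Summation.** At a linear time without a flip,

$$
\Gamma(D_t,r,\eta_t)=D_t\{1-rs(\eta_t)/\alpha\}+O\{D_t^2s(\eta_t)\}.
$$

Replacing these terms by $\Delta^\top g_t\{1-rs(\eta_t)/\alpha\}$ costs $O(T^{-3/5+\varepsilon})$ in total.

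There are $O(mT^{2\varepsilon})$ remaining times. During an excursion, (A.2) shows that replacing $D_{t+j}$ by $d_j$ costs $O(T^{-0.7+C\varepsilon_1})$ per term. The loss at a flip time and the omitted linear terms are smaller.

The initial excursion contributes the same sum at $\theta$ and at $\theta_0$, and so it cancels. Also $I_t(0)=0$, because $|\eta_t|>T^{-3/2}$. This proves (A.7).

The slope bound follows from (A.2) and Step 3. In (A.8), linear times contribute $O(T^{1/8+C\varepsilon_1})$ and the remaining times contribute $O(T^{C\varepsilon_1})$. ∎

For the next lemma, define

$$
N_T=\frac1{\sqrt T}\sum_{t=1}^T\left[(g_t-\mathbb E g_t)\left\{1-\frac{r_0s(\eta_t)}\alpha\right\}+r_0\,\mathbb E g_t\left\{1-\frac{\mathbf 1\{\eta_t\ge0\}}\alpha\right\}\right].
$$

The summands are stationary ergodic martingale differences with covariance $\Sigma$, so $N_T\to_dN$. The matrix $\Sigma$ is positive definite by (A.5).

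**Lemma 3.** *On an enlarged probability space there are a copy of $\Pi$ and a vector $\tilde N_T=N_T+o_p(1)$ independent of it, with the following property. W.p.a.1, each candidate $t$ corresponds to a distinct point of $\Pi$ such that*

$$
x_i=T\eta_t,\qquad|y_i-\tilde g_t|\le T^{-2},\qquad|J_i-\tilde J_t(r_0)|\le T^{-2},
$$

*and every other point of $\Pi$ satisfies $|x_i|>R|y_i|+1/2$.*

*Proof.* Omit the edge times. The points $(T\eta_t,\tilde g_t,\tilde J_t(r_0))$ indexed by the candidates in a block depend only on the innovations of that block. Different blocks thus give independent point processes.

A point process with $n_*$ points in total is within total variation distance

$$
C\,\mathbb E[n_*;n_*\ge2]+C(\mathbb E n_*)^2
$$

of the Poisson process with the same mean measure. This follows by comparing the configurations with zero points and one point. Summed over blocks, these errors vanish by (A.9) and $nR^2/T\to0$.

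The variables $\eta_t$ and $\tilde g_t$ and the future innovations are independent. On the candidate region, the total mean measure therefore has density $f(x/T)$ in $x$, times the fraction of non-edge times, times the product law of the marks. Replacing the first two factors by $f(0)$ changes it in total variation by $O(R^2/T+Rm/n+Rn/T)=o(1)$. Removing the restriction $|\tilde g_t|\le T^{1/8+\varepsilon}$ also costs $o(1)$.

Couple the candidates with the resulting Poisson process, and add independent points outside the candidate region. Extend the innovations underlying each point to an infinite sequence. This produces the marks $y_i$ and $J_i$ of $\Pi$. By the bound on $\|g_t-\tilde g_t\|_8$ and Proposition 1, a truncation error exceeds $T^{-2}$ with probability $O(T^{-k})$ for every $k$. The expected number of such points with $|x_i|\le R\max(|y_i|,|\tilde g|)+1$ is therefore $o(1)$.

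It remains to construct $\tilde N_T$. Replacing $g_t$ by $\tilde g_t$ and omitting edge times changes $N_T$ by $o_p(1)$. The result is a normalized sum of independent block contributions.

For each block containing a candidate, replace its contribution by an independent draw from its conditional law given no candidate. The new sum $\tilde N_T$ is independent of the candidate point process. It is also independent of $\Pi$, which we build from that process and auxiliary randomness. At most $T^{2\varepsilon}$ blocks are replaced w.p.a.1. The resulting change is $O_p(T^{-1/2}nT^{1/8+4\varepsilon})=o_p(1)$. ∎

### A.2 Proofs of the Main Results

**Proof of Theorem 1.** Fix $\varepsilon<1/10$ and put $R=T^\varepsilon$.

**Step 1: The squared filtering errors.** By (A.3), choose $M$ with $G(\pm M,r)\ge G(0,r)+1$ for all $r\in\mathcal R$. Write $\bar d=\min(|d|,R)$, and define

$$
\tilde\ell(d,r,\eta)=
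\begin{cases}
\ell(d,r,\eta),&|d|\le M,\\
\ell(0,r,\eta)+(\bar d/M)\,\Gamma(M\operatorname{sgn}d,r,\eta),&|d|>M.
\end{cases}
$$

W.p.a.1, $s(\eta_t)\le R$ and $D_t\ge\underline q(\theta)-q_t^0\ge-R$ for all $t\le T$ and all $\theta$. On this event, $\ell\ge\tilde\ell$ at every $(D_t,r,\eta_t)$. For $|D_t|\le R$ this follows from convexity in $d$. The case $D_t>R$ arises only for $\nu=1$, and then $\ell$ is increasing in $d\ge R$ because $\eta_t\le\log R$.

Put $w(d,r)=\min(\bar d,\bar d^2)+(r-r_0)^2$. By (A.2) and (A.3),

$$
\mathbb E\tilde\ell\ge2cw,\qquad|\tilde\ell|\le C(\bar d+|r-r_0|)\{1+s(\eta)\},\qquad\mathbb E\tilde\ell^2\le CRw .
$$

Let $\mu=c'/R^2$ with $c'$ small. Then $|\mu\tilde\ell|\le1$ when $s(\eta)\le R$. The quadratic $1-x+x^2$ is positive everywhere and dominates $e^{-x}$ on $[-1,1]$. Hence

$$
\xi=\exp(-\mu\tilde\ell+c\mu w)\,\mathbf 1\{s(\eta)\le R\}
$$

satisfies $\mathbb E\xi\le e^{c\mu w}(1-2c\mu w+C\mu^2Rw)\le1$. On $\{s(\eta)\le R\}$, its exponent is bounded and uniformly Lipschitz in $(d,r)$. Lemma 1 applies and gives, w.p.a.1 and uniformly in $(\theta,r)$,

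$$
\sum_t\ell(D_t,r,\eta_t)\ge c\sum_tw(D_t,r)-CR^3 .
$$

At $(\theta_0,r_0)$, the left side is $O_p(1)$ by Proposition 2. From now on evaluate $D_t$ and $\Delta$ at $\hat\theta$. By (6), w.p.a.1,

$$
\sum_{t\le T}\min(D_t^2,1)+T(\hat r-r_0)^2\le CR^3 .
\tag{A.11}
$$

**Step 2: From filtering errors to parameter errors.** For a small $c_0>0$, let $\mathcal A_t=\{|\eta_t|\ge c_0,\ s(\eta_t)\le1/c_0\}$. On $\mathcal A_t$, a flip requires $|D_t|\ge c_0$. Thus (A.1) gives

$$
\min(|\Delta^\top Z_t|,1)\,\mathbf 1_{\mathcal A_t}\le C\{\min(|D_t|,1)+\min(|D_{t+1}|,1)\}.
$$

No nonzero linear combination of $Z_t$ vanishes almost surely on $\mathcal A_t$. By the uniform ergodic theorem, for $k=1,2$, the sample averages of $\min(|v^\top Z_t|,1)^k\mathbf 1_{\mathcal A_t}$ are bounded away from zero over $|v|=1$, w.p.a.1. Since $\Delta$ is bounded,

$$
T|\Delta|^k\le C\sum_{t\le T}\min(|D_t|,1)^k,\qquad k=1,2 .
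\tag{A.12}
$$

With $k=2$, (A.11) implies $|\Delta|\le CR^{3/2}T^{-1/2}$. Hence $\max_t|\Delta^\top Z_t|=o_p(1)$.

**Step 3: Counting flips.** At a flip, $|s(\eta_t-D_t)-s(\eta_t)|\ge1$. By (A.1) and Step 2, this forces $\max(|D_t|,|D_{t+1}|)\ge c$. The bound (A.11) therefore allows at most $CR^3$ flips.

On the other hand, $\mathbb E\chi(d,\eta)\ge c\min(|d|,1)$ because $f(0)>0$. For small $c'$, the function

$$
\xi=\exp\{-\chi(d,\eta)+c'\min(|d|,1)\}
$$

satisfies $\mathbb E\xi\le1$ and $\mathbb E\xi^*\le1+Ch$. Lemma 1 gives, w.p.a.1,

$$
c'\sum_t\min(|D_t|,1)\le\sum_t\chi(D_t,\eta_t)+17R\le CR^3 .
$$

Now (A.12) with $k=1$ yields $|\Delta|\le CR^3/T$. Together with (A.11), this proves the theorem, since $\varepsilon$ is arbitrarily small. ∎

**Proof of Theorem 2.** Take $\varepsilon$ and $R$ as in Lemma 2. By Theorem 1, $\hat u=T(\hat\theta-\theta_0)$ satisfies $|\hat u|\le R$ w.p.a.1.

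**Step 1: The ratio.** Let $\nu=1$, and let $\bar K$ be the sample mean of $K\{X_t-q_t(\hat\theta)\}$. As a function of $r$, $L_T(\hat\theta,r)/T$ equals $r(1+\bar K/\alpha)-\log r$ plus a constant. This function is strongly convex on $\mathcal R$. By (6) and (A.8),

$$
\sqrt T(\hat r-r_0)=-\frac{r_0^2}{\alpha\sqrt T}\sum_{t=1}^T\{K(\eta_t)-\mathbb E K(\eta_t)\}+o_p(1).
\tag{A.13}
$$

We have $K(\eta)=s(\eta)-\mathbf 1\{\eta\ge0\}$ and $\mathbb E\{g_ts(\eta_t)\}=\alpha\,\mathbb E g_t/r_0$. Substituting (A.13) therefore gives

$$
\frac1{\sqrt T}\sum_{t=1}^Tg_t\left\{1-\frac{\hat rs(\eta_t)}\alpha\right\}=N_T+o_p(1).
$$

For $\nu=0$ this holds exactly. Lemmas 2 and 3 now imply, uniformly over $|u|\le R$,

$$
L_T(\theta_0+u/T,\hat r)-L_T(\theta_0,\hat r)=\sum_iI_i(u)J_{i,T}+T^{-1/2}u^\top\{\tilde N_T+o_p(1)\}+O(T^{-0.55}).
\tag{A.14}
$$

Here $(I_i(u))$ is $2T^{-1/2}$-compatible with $u$. The marks $J_{i,T}=\tilde J_t(\hat r)$ do not depend on $u$, and $\sum|J_{i,T}-J_i|=o_p(1)$, where the sum runs over candidates. For all other points, $I_i(u)=0$.

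**Step 2: Tightness and the optimal cell.** By (6), the left side of (A.14) at $\hat u$ is at most $o_p(1)$. Hence $\underline W(\hat u)\le o_p(1)$, and (A.6) gives $\hat u=O_p(1)$.

Almost surely, any planes of $\Pi$ with a common point have linearly independent normals, because the $x_i$ are continuously distributed given the $y_i$. Every choice of sides of these planes is then realized by a cell adjacent to that point.

By compactness, the following holds on any fixed ball once $\delta$ is small enough. Each sequence that is $\delta$-compatible with $u$ is the indicator sequence of a cell, and the distance from $u$ to that cell tends to zero with $\delta$, uniformly in $u$.

The minimum of $W$ is separated from its other values by Proposition 3 and (A.6). Compare (A.14) at $\hat u$ with its value at an interior point of $\mathcal C^*$. W.p.a.1, $(I_i(\hat u))$ must be the indicator sequence of $\mathcal C^*$, and

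$$
\operatorname{dist}(\hat u,\mathcal C^*)=o_p(1).
$$

**Step 3: The vertex.** W.p.a.1, the first term of (A.14) has the same value at $\hat u$ as at all points of $\mathcal C^*$ that stay a fixed distance from its boundary. Apply (6) at these points, multiply by $\sqrt T$, and let the distance decrease to zero. This gives

$$
\tilde N_T^\top\hat u\le\min_{u\in\overline{\mathcal C^*}}\tilde N_T^\top u+o_p(1).
$$

The vector $\tilde N_T$ is independent of $\Pi$ and converges in distribution to $N$, which has a density. The limiting linear program therefore has a unique solution almost surely, and this solution is a vertex. Together with Step 2, this proves $\hat u\to_du^*$. Finally, $u^*\ne0$ because no plane passes through the origin. ∎

**Proof of Theorem 3.** The limit of $\hat r$ follows from (A.13). Consistency of $\hat\sigma^2$ follows from (A.8) and the law of large numbers. The original parameters are

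$$
\lambda=\frac{\alpha\gamma}r,\qquad a=-\exp\left(\frac{\omega+\lambda}{1-\beta}\right),\qquad b=\frac ar .
$$

Theorem 2 gives $\sqrt T(\hat\theta-\theta_0)\to_p0$. Only the derivatives with respect to $r$ contribute to the delta method, and they give the stated vector. ∎

**Proof of Corollary 1.** By Lemma 2 and Theorem 2,

$$
D_{T+1}=\hat u^\top g_{T+1}/T+O_p(T^{-8/5})=O_p(T^{-1}).
$$

For $\nu=1$, we have $\log(\widehat{\mathrm{ES}}_{T+1}/\mathrm{ES}_{T+1})=D_{T+1}-\log(\hat r/r_0)$, and Theorem 3 applies. ∎
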